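\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dP}{\mathbf P}
\newcommand{\dQ}{\mathbf Q}
\newcommand{\dR}{\mathbf R}
\newcommand{\dU}{\mathbf U}
\newcommand{\dV}{\mathbf V}
\newcommand{\dd}{\mathrm d}
\newcommand{\rS}{\mathrm S}
\newcommand{\rK}{\mathrm K}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ps}{\mathcal P_{\mathrm s}(\Gamma)}
\newcommand{\Ws}{\mathcal W_{\kappa,\mathrm s}}
\newcommand{\As}{\mathcal A_{\kappa,\mathrm s}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Coupling Proof of the EVI for Papangelou Point Processes]{A Coupling Proof of the Evolution Variational Inequality for Papangelou Point Processes}
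\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar, Huesmann, and Stange proved that the birth-and-death dynamics of a repulsive Papangelou point process in a Dobrushin regime satisfies an evolution variational inequality for the specific relative entropy and a non-local transport distance. We give a short proof, with the same constant. A reversible coupling of two copies of the dynamics that differ by one point reduces the curvature estimate to Jensen's inequality, directly in the continuum. Neither a discretization nor a Bochner inequality is needed, and the continuity and approximation hypotheses of the original theorem can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An evolution variational inequality (EVI) says at once that a dynamics is a gradient flow and that its driving functional is convex. For stationary interacting point processes, such an inequality was recently obtained by Erbar, Huesmann, and Stange \cite{EHS26}. They prove a Bochner inequality for a lattice model with regularized rates, convert it into an EVI by the theory of finite Markov chains, and carry the result through three successive limits. We prove their theorem from three elementary observations:
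\begin{itemize}
\item two copies of the dynamics that differ by one point can be coupled so that they differ by one point until they merge, and up to that time the pair is reversible;
\item moving a flux along this coupling contracts its action, by Jensen's inequality; and
\item the resulting curves are explicit, so that in the large-volume limit compactness is needed only for their fluxes.
\end{itemize}

\subsection{Main Result}

\subsubsection{Setting}
Let $\Gamma$ be the set of locally finite counting measures on $\R^d$, and $\Gamma_\Lambda\subset\Gamma$ the set of those carried by $\Lambda$. We write $\emptyset$ for the empty configuration, $\mu(F)$ for $\int F\dd\mu$, and $|\Lambda|$ for Lebesgue measure. Put $\Lambda_n:=[-n/2,n/2)^d$, $\Theta_z\xi:=\xi(\cdot+z)$, and $D_xF(\xi):=F(\xi+\delta_x)-F(\xi)$. All sets and functions are measurable. A function $F$ is \emph{local} if $F(\xi)=F(\xi_{|\Delta})$ for some bounded $\Delta$. The shift-invariant laws of simple point processes of finite intensity form the set $\Ps$.

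Throughout, $\kappa:\Gamma\times\R^d\to[0,\infty)$ has the following properties.
\begin{itemize}
\item[(\textbf{CC})] Cocycle property: $\kappa(\xi,x)\kappa(\xi+\delta_x,y)$ is symmetric in $x$ and $y$.
\item[(\textbf{RP})] Repulsion: $\kappa(\xi+\eta,x)\le\kappa(\xi,x)$ for all $\xi,\eta\in\Gamma$.
\item[(\textbf{FR})] Finite range: for some $r>0$, $\kappa(\xi,x)$ depends only on the points of $\xi$ within distance $r$ of $x$.
\item[(\textbf{SI})] Shift invariance: $\kappa(\Theta_z\xi,x-z)=\kappa(\xi,x)$.
\item[(\textbf{D})] Dobrushin condition: with $q(\xi,x,y):=\kappa(\xi,y)-\kappa(\xi+\delta_x,y)\ge0$,
\[
\zeta:=\frac12\Big(1-\sup_{\xi,x}\int q(\xi,x,y)\,\dd y\Big)\ge0 .
\]
\end{itemize}
By (\textbf{RP}) and (\textbf{SI}), $\kappa\le A:=\kappa(\emptyset,0)$. The \emph{birth measure} and the \emph{reduced Campbell measure} of a law $\dP$ are the measures on $\Gamma\times\R^d$ given by
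\[
B_\dP(G):=\iint G(\xi,x)\kappa(\xi,x)\,\dd x\,\dP(\dd\xi),\qquad
C_\dP(G):=\iint G(\xi-\delta_x,x)\,\xi(\dd x)\dP(\dd\xi).
\]
We fix a stationary \emph{Papangelou measure}, that is, some $\dR\in\Ps$ satisfying the GNZ equation $B_\dR=C_\dR$. The specific relative entropy is
\[
\EE(\dP|\dR):=\liminf_{n\to\infty}n^{-d}\,\Ent(\dP_{|\Lambda_n}|\dR_{|\Lambda_n}),
\]
where $\dP_{|\Lambda}$ is the law of $\xi_{|\Lambda}$. Finally, $(\rS_t^*)_{t\ge0}$ is the evolution of laws under the birth-and-death dynamics with generator
\begin{equation}\label{eq:gen}
\mathfrak LF(\xi):=\int\kappa(\xi,x)D_xF(\xi)\,\dd x-\int D_xF(\xi-\delta_x)\,\xi(\dd x).
\end{equation}

\subsubsection{Non-Local Transport Geometry}
Let $\bar\dP=(\bar\dP_s)_{s\in[0,1]}$ be laws of simple point processes with locally finite intensity measures. Let the \emph{flux} $\bar\dV=(\bar\dV_s)_{s\in[0,1]}$ consist of signed measures on $\Gamma\times\R^d$ with $\int_0^1|\bar\dV_s|(\Gamma\times\Delta)\,\dd s<\infty$ for bounded $\Delta$. The pair is a \emph{solution} of the continuity equation if
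\begin{equation}\label{eq:ce}
\bar\dP_s(F)-\bar\dP_0(F)=\int_0^s\bar\dV_\tau(DF)\,\dd\tau\qquad\text{for all $s$ and all bounded local $F$.}
\end{equation}
A solution is \emph{stationary} if $\bar\dP_0\in\Ps$ and almost every $\bar\dV_s$ is invariant under the shifts $(\xi,x)\mapsto(\Theta_z\xi,x-z)$; then every $\bar\dP_s$ lies in $\Ps$. It is a \emph{solution in $\Lambda$} if it is carried by $\Gamma_\Lambda$ and $\Gamma_\Lambda\times\Lambda$. Every solution restricts to a solution $(\bar\dP_{|\Lambda},\bar\dV_{|\Lambda})$ in $\Lambda$, where $\dV_{|\Lambda}$ is the image of $\ind_\Lambda(x)\dV$ under $(\xi,x)\mapsto(\xi_{|\Lambda},x)$.

Let $\theta(a,b):=\int_0^1a^\tau b^{1-\tau}\dd\tau$ be the logarithmic mean and $\alpha(a,b,v):=v^2/\theta(a,b)\in[0,\infty]$, with $0/0=0$. For finite measures $\beta,\gamma$ and a finite signed measure $\omega$, set
\[
\alpha(\beta,\gamma,\omega):=\int\alpha\Big(\frac{\dd\beta}{\dd\sigma},\frac{\dd\gamma}{\dd\sigma},\frac{\dd\omega}{\dd\sigma}\Big)\dd\sigma ,
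\]
where $\sigma$ is any finite measure dominating all three. For bounded $\Lambda$ put $B^\Lambda_\dP:=\ind_\Lambda(x)B_\dP$, and define the Lagrange and action functionals in $\Lambda$ by
\[
\mathcal L_\Lambda(\dP,\dV):=\alpha(B^\Lambda_\dP,C_\dP,\dV),\qquad
\mathcal A_\Lambda(\bar\dP,\bar\dV):=\int_0^1\mathcal L_\Lambda(\bar\dP_s,\bar\dV_s)\,\dd s .
\]
The squared distance $\Ws^2(\dP_0,\dP_1)$ of \cite{EHS26} is the infimum of the specific action
\[
\As(\bar\dP,\bar\dV):=\sup_{n\in\mathbb N}n^{-d}\mathcal A_{\Lambda_n}(\bar\dP_{|\Lambda_n},\bar\dV_{|\Lambda_n})
\]
over all stationary solutions from $\dP_0$ to $\dP_1$. It is symmetric, by time reversal.

\begin{thm}[EVI]\label{thm:main}
Let $\dP_0,\dP_1\in\Ps$ with $\EE(\dP_1|\dR)<\infty$ and $\Ws(\dP_0,\dP_1)<\infty$. For every $t>0$,
\begin{equation}\label{eq:evi}
\frac12\frac{\dd^+}{\dd t}\Ws^2(\rS_t^*\dP_0,\dP_1)+\frac\zeta2\Ws^2(\rS_t^*\dP_0,\dP_1)\le\EE(\dP_1|\dR)-\EE(\rS_t^*\dP_0|\dR),
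\end{equation}
where $\dd^+/\dd t$ is the upper right derivative, and
\begin{equation}\label{eq:evi-int}
\frac{e^{\zeta t}}2\Ws^2(\rS_t^*\dP_0,\dP_1)-\frac12\Ws^2(\dP_0,\dP_1)\le\big(\EE(\dP_1|\dR)-\EE(\rS_t^*\dP_0|\dR)\big)\int_0^te^{\zeta s}\dd s .
\end{equation}
\end{thm}

This contains \cite[Theorems 1.1 and 8.2]{EHS26}. That paper assumes in addition that $\zeta>0$, that $\kappa\le1$, that $\kappa$ is upper semicontinuous and almost everywhere continuous (\textbf{USC+}), that it can be approximated by intensities bounded from below (\textbf{ALB}), and that the Dobrushin constants of its discretizations converge ($\mathbf D'$). We use none of these assumptions.

\subsubsection{Connection to the Literature}
Transport distances built on the logarithmic mean are due to Maas \cite{Maa11} and Mielke \cite{Mie11}, and the associated notion of curvature was developed in \cite{EM12}. The proof in \cite{EHS26}, which is the only one we know of, rests on \cite{EM12} and on the perturbative Bochner method of \cite{FM16,EHMT17}. For non-negative pair potentials, the constant $2\zeta$ appears earlier as a bound on the spectral gap \cite{KL05} and on the rate of entropy decay \cite{DPP13}.

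Our argument is closest to that of Dello Schiavo, Herry, and Suzuki \cite{DSHS24} for Poisson measures, which was lifted to stationary measures in \cite{HS25}. There the action contracts because $D\rS_t=e^{-t}\rS_tD$, an identity that fails in the presence of interactions. We replace it by an intertwining with a semigroup acting on edges. On finite graphs, intertwining was shown to imply curvature bounds by M\"unch, Wirth, and Zhang \cite{MWZ24}, following Carlen and Maas \cite{CM17}. Our edge semigroup comes from the continuum version of Conforti's coupling for the hard-core model \cite{Con22}. Pedrotti \cite{Ped23} used Conforti's couplings to prove Bochner inequalities on discrete spaces, and couplings that do not increase distances also drive the entropy estimates of \cite{CMS24}. The deformation of curves that leads from contraction to an EVI is that of Daneri and Savar\'e \cite{DS08}, building on \cite{OW05}.

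From \cite{EHS26} we keep the plan of working in finite volume first, the null-set argument of Lemma~\ref{lem:ac}, and the use of empty corridors in Lemma~\ref{lem:compare}. Lemma~\ref{lem:local} is a standard finite speed of propagation estimate, cf.\ \cite{JKSZ25}. Palm measures were used for local transport of stationary random measures in \cite{HM24}. Apart from textbook facts and the constructions recalled in Section~\ref{sec:prelim}, everything we use is proved below.

\subsection{Proof Idea}
Given a curve $\bar\dP_s$ from $\dP_1$ to $\dP_0$, the curve $\rS^*_{st}\bar\dP_s$ joins $\dP_1$ to $\rS_t^*\dP_0$. We need a flux of small action for it.

In a bounded box, let $\rho_s$ and $v_s$ be the densities of the curve and of its flux. The coupling, killed on merging, defines a symmetric sub-Markov semigroup $\rK_t$ on pairs of neighboring configurations. It satisfies $\nabla\rS_t=\rK_t\nabla$ and $\rK_t1\le e^{-2\zeta t}$. The first identity shows that $\rK_{st}v_s-t\nabla\rS_{st}\rho_s$ is a flux for the new curve. Jensen's inequality bounds the action of the first summand, and completing a square turns the second into the derivative of the entropy. This is done in Section~\ref{sec:finite}. In Sections~\ref{sec:stat} and~\ref{sec:limit} we divide by the volume and average over translations.

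\section{Preliminaries}\label{sec:prelim}

\subsection{Papangelou Measures}
For bounded $\Delta$ and $\eta\in\Gamma_{\Delta^c}$, define a probability measure on $\Gamma_\Delta$ by
\[
\dR^\Delta(F|\eta):=\frac1{Z_\Delta(\eta)}\sum_{j\ge0}\frac1{j!}\int_{\Delta^j}F\Big(\sum_{i\le j}\delta_{x_i}\Big)\prod_{i\le j}\kappa\Big(\eta+\sum_{l<i}\delta_{x_l},x_i\Big)\dd x_1\cdots\dd x_j ,
\]
and put $\dR^\Delta:=\dR^\Delta(\cdot|\emptyset)$. Since $\kappa\le A$, we have $\dR^\Delta(\{\emptyset\}|\eta)\ge e^{-A|\Delta|}$. We use two classical facts, see \cite[Lemma 4.2, Corollary 6.3]{Bet23}. The first is the finite-volume GNZ equation $B^\Lambda_{\dR^\Lambda}=C_{\dR^\Lambda}$. The second is the DLR equation: under $\dR$, and under $\dR^\Lambda$ for $\Lambda\supset\Delta$, the conditional law of $\xi_{|\Delta}$ given $\xi_{|\Delta^c}=\eta$ is $\dR^\Delta(\cdot|\eta)$.

\subsection{Spatial Birth-and-Death Processes}\label{sec:graphical}
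The dynamics is defined by the graphical construction of \cite{GK06}. The initial points receive independent unit exponential lifetimes. \emph{Proposals} $(x,s)$ form a Poisson process of intensity $A$ on $\R^d\times(0,\infty)$, and each carries an independent unit exponential lifetime and a uniform mark in $[0,A]$. A proposal creates a point at $x$ at time $s$ if its mark is at most $\kappa(Y_{s-},x)$. Since $\kappa$ is bounded and has finite range, this rule determines a unique Markov process $(Y_t)$ \cite[Theorem 2.13]{GK06}, and $\rS_t^*\dP$ is the law of $Y_t$ when $Y_0\sim\dP$. By construction $\rS_t^*$ preserves $\Ps$. For bounded local $F$ the map $t\mapsto\rS_t^*\dP(F)$ is continuous, because almost surely nothing happens in a bounded set at a given time.

Discarding all initial points and proposals outside a bounded set $\Lambda$ gives a non-explosive jump process $(Y_t^\Lambda)$ on $\Gamma_\Lambda$, with semigroup $\rS_t^\Lambda$. Its generator $\mathfrak L^\Lambda$ is \eqref{eq:gen} with $x$ restricted to $\Lambda$.

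\subsection{Continuity Equation}
By truncation, \eqref{eq:ce} extends to $F(\xi)=\xi(f)$ for bounded $f$ of bounded support. Hence the mean number of points in a bounded set is continuous, and so bounded, along a solution.

In \cite{EHS26}, equation \eqref{eq:ce} is imposed in the sense of distributions and only for $F=e^{-\xi(f)}$, $f\in\mathcal C_c^+(\R^d)$. The curve is required to be continuous, which amounts to continuity of its Laplace functionals and vague continuity of its intensity measures \cite[Proposition 2.12]{DSHS24}. The two definitions agree. Ours implies theirs by the previous paragraph. Conversely, for an open ball $\Delta$, both sides of \eqref{eq:ce} define finite signed measures on $\Gamma_\Delta$, and such measures are determined by their Laplace functionals.

\subsection{Action Density}
On $[0,\infty)^2\times\R$ the function $\alpha$ is lower semicontinuous, convex, positively homogeneous, and non-increasing in its first two arguments. By homogeneity, Jensen's inequality for $\alpha$ holds for every finite measure.

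\begin{lem}\label{lem:alpha}
The quantity $\alpha(\beta,\gamma,\omega)$ does not increase when the three measures are pushed forward by a common map. It is lower semicontinuous along nets that converge on each set of a generating algebra.
\end{lem}

\begin{proof}
Both claims follow from the formula $\alpha(\beta,\gamma,\omega)=\sup\sum_i\alpha(\beta(E_i),\gamma(E_i),\omega(E_i))$, the supremum being over finite partitions $(E_i)$ in any generating algebra. Jensen's inequality gives ``$\ge$''. For ``$\le$'', take partitions along which the conditional expectations of the three densities converge to these densities in $L^1(\sigma)$ and almost everywhere, and apply Fatou's lemma.
\end{proof}

\section{Transport Geometry for Non-Stationary Measures}\label{sec:finite}

In this section $\Lambda$ is a fixed bounded set, and we drop it from $\rS_t^\Lambda$, $\mathfrak L^\Lambda$, and $B_\dP^\Lambda$. Our aim is the following estimate.

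\begin{thm}\label{thm:finite}
Let $(\bar\dP,\bar\dV)$ be a solution in $\Lambda$ of finite action with $\Ent(\bar\dP_0|\dR^\Lambda)<\infty$. Let $t>0$ and $\bar\dQ_s:=\rS_{st}^*\bar\dP_s$. There is a flux $\bar\dU$ such that $(\bar\dQ,\bar\dU)$ is a solution in $\Lambda$ and
\[
\mathcal A_\Lambda(\bar\dQ,\bar\dU)+2t\,\Ent(\bar\dQ_1|\dR^\Lambda)\le\int_0^1e^{-2\zeta st}\mathcal L_\Lambda(\bar\dP_s,\bar\dV_s)\,\dd s+2t\,\Ent(\bar\dP_0|\dR^\Lambda).
\]
\end{thm}

\subsection{General Framework and Definitions}
An \emph{oriented edge} is an element $e$ of $\Gamma_\Lambda\times\Lambda\times\{+,-\}$. Its endpoints $(e^0,e^1)$ are $(\xi,\xi+\delta_x)$ if $e=(\xi,x,+)$, and $(\xi+\delta_x,\xi)$ if $e=(\xi,x,-)$. For a function $F$ on $\Gamma_\Lambda$ write $F^i(e):=F(e^i)$ and $\nabla F:=F^1-F^0$. Let
\[
m:=B_{\dR^\Lambda}=C_{\dR^\Lambda},\qquad\vec m:=m\otimes\tfrac12(\delta_++\delta_-),\qquad\langle f,g\rangle:=\int fg\,\dd\vec m .
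\]
Under $\vec m$, each endpoint has a distribution that is absolutely continuous with respect to $\dR^\Lambda$. We identify $\dV=vm$ with the odd function $v(\xi,x,\pm):=\pm v(\xi,x)$. If $\dP=\rho\dR^\Lambda$ has a finite mean number of points, then $B_\dP=\rho(\xi)m$ and $C_\dP=\rho(\xi+\delta_x)m$. Therefore $\|\nabla\rho\|_{L^1(\vec m)}\le A|\Lambda|+\dP(\xi(\Lambda))$ and, for bounded $F$,
\begin{equation}\label{eq:dict}
\dV(DF)=\langle\nabla F,v\rangle,\qquad
\dP(\mathfrak LF)=-\langle\nabla F,\nabla\rho\rangle,\qquad
\mathcal L_\Lambda(\dP,\dV)=\int\alpha(\rho^0,\rho^1,v)\,\dd\vec m .
\end{equation}

\begin{lem}\label{lem:ac}
If $(\bar\dP,\bar\dV)$ is a solution in $\Lambda$ of finite action and $\bar\dP_0\ll\dR^\Lambda$, then $\bar\dP_s\ll\dR^\Lambda$ for all $s$ and $\bar\dV_s\ll m$ for almost all $s$.
\end{lem}

\begin{proof}
Since $\theta(a,0)=\theta(0,b)=0$, we have $\bar\dV_s\ll B_{\bar\dP_s}$ and $\bar\dV_s\ll C_{\bar\dP_s}$ for almost all $s$. Let $N$ be an $\dR^\Lambda$-null set, enlarged so that it carries the singular part of $\nu:=\int_0^1\bar\dP_s\dd s$. Then $B_\nu\ll m$ on $\{\xi\notin N\}$ and $C_\nu\ll m$ on $\{\xi+\delta_x\notin N\}$. These two sets cover the $m$-null set $\{D\ind_N\ne0\}$, which is thus null for $\int_0^1|\bar\dV_s|\dd s$. By \eqref{eq:ce}, $\bar\dP_s(N)=\bar\dP_0(N)=0$. Hence $\bar\dP_s\ll\dR^\Lambda$, and so $B_{\bar\dP_s}\ll m$.
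\end{proof}

For a solution of the form $(\rho_s\dR^\Lambda,v_sm)$, define $\dot\rho_s\in L^1(\dR^\Lambda)$ by
\begin{equation}\label{eq:dot}
\int F\dot\rho_s\,\dd\dR^\Lambda=\langle\nabla F,v_s\rangle\qquad\text{for bounded $F$.}
\end{equation}
Then $\|\dot\rho_s\|_{L^1}\le2\|v_s\|_{L^1}$, and \eqref{eq:ce} reads $\rho_s=\rho_0+\int_0^s\dot\rho_\tau\dd\tau$. We may thus choose versions for which $s\mapsto\rho_s(\xi)$ is absolutely continuous, and use the product and chain rules for each $\xi$.

\subsection{The Coupling}

\begin{lem}\label{lem:coupling}
The semigroup $\rS_t$ is symmetric with respect to $\dR^\Lambda$. There are sub-Markov kernels $\rK_t$ on oriented edges, mapping odd functions to odd functions, such that:
\begin{itemize}
\item[$(i)$] $\rK_t1\le e^{-2\zeta t}$;
\item[$(ii)$] $\rK_t(F^i)\le(\rS_tF)^i$ for $F\ge0$ and $i=0,1$;
\item[$(iii)$] $\rK_t\nabla F=\nabla\rS_tF$ holds $\vec m$-almost everywhere for $F\in L^1(\dR^\Lambda)$;
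\item[$(iv)$] $\langle f,\rK_tg\rangle=\langle\rK_tf,g\rangle$ for $f,g\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Let an edge $(\xi,x,\pm)$ make the following jumps, where $y\in\Lambda$:
\[
\begin{array}{lll}
\text{new state}&\text{rate}&\text{effect on the endpoints}\\ \hline
(\xi+\delta_y,x,\pm)&\kappa(\xi+\delta_x,y)\,\dd y&\text{both gain }y\\
(\xi-\delta_y,x,\pm)&\xi(\dd y)&\text{both lose }y\\
(\xi,y,\mp)&q(\xi,x,y)\,\dd y&\text{the smaller gains $y$, the larger loses $x$}\\
\text{merged at }\xi&1-\int_\Lambda q(\xi,x,y)\,\dd y&\text{the larger loses }x
\end{array}
\]
After merging, the endpoints move together according to $\mathfrak L$. The rates are non-negative by (\textbf{RP}) and (\textbf{D}). There is no explosion, since births occur at a bounded rate. The smaller endpoint gains $y$ at rate $\kappa(\xi+\delta_x,y)+q(\xi,x,y)=\kappa(\xi,y)$, and the larger one loses $x$ at total rate one. So in every state each endpoint jumps with exactly the rates of $\mathfrak L$, and the two endpoints $X_t^0,X_t^1$ are copies of the birth-and-death process.

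Let $e_t$ be the edge at time $t$, let $T$ be the merging time, and set $\rK_tf(e):=\mathbb E_e[f(e_t);\,t<T]$. The rates do not depend on the sign, so $\rK_t$ preserves odd functions. The merging rate is at least $2\zeta$, which gives $(i)$. Next,
\[
(\rS_tF)^i(e)=\rK_t(F^i)(e)+\mathbb E_e[F(X_t^i);\,t\ge T].
\]
The last term is non-negative if $F\ge0$, and it is the same for $i=0$ and $i=1$. This gives $(ii)$, and it gives $(iii)$ on edges at whose endpoints $\rS_t|F|$ is finite.

The first three jumps satisfy detailed balance for $\vec m$. For the first two, the GNZ equation and (\textbf{CC}) yield, for $G\ge0$,
\begin{align*}
\iint G(\xi-\delta_y,x,y)\,\xi(\dd y)\,\dd m
&=\iiint G(\xi,x,y)\kappa(\xi,y)\kappa(\xi+\delta_y,x)\,\dd x\,\dd y\,\dR^\Lambda(\dd\xi)\\
&=\iint G(\xi,x,y)\kappa(\xi+\delta_x,y)\,\dd y\,\dd m .
\end{align*}
For the third, $\kappa(\xi,x)q(\xi,x,y)$ is symmetric in $x$ and $y$ by (\textbf{CC}). Write $J$ for the kernel of these three jumps and $c(e)$ for the total rate of all four. Expanding in the number of jumps,
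\[
\langle f,\rK_tg\rangle=\sum_{k\ge0}\int f(e_0)g(e_k)\Big(\int_{t_0+\dots+t_k=t}\exp\Big(-\sum_it_ic(e_i)\Big)\Big)\vec m(\dd e_0)J(e_0,\dd e_1)\cdots J(e_{k-1},\dd e_k).
\]
By detailed balance, reversing the sequence $(e_0,\dots,e_k)$ only exchanges $f$ and $g$. This proves $(iv)$. The same expansion shows that $\rS_t$ is symmetric, detailed balance being the GNZ equation. In particular $\rS_t|F|$ is finite almost everywhere for $F\in L^1(\dR^\Lambda)$, which completes $(iii)$.
\end{proof}

By symmetry, $\rS_t^*(\rho\dR^\Lambda)=(\rS_t\rho)\dR^\Lambda$ for every probability density $\rho$. This density is strictly positive for $t>0$. Indeed, the probability $p_t(\xi)$ of being at $\emptyset$ at time $t$ when starting from $\xi$ is positive, so
\[
\rS_{2t}\rho(\xi)\ge p_t(\xi)\,\rS_t\rho(\emptyset)=p_t(\xi)\,\dR^\Lambda(\rho\,p_t)/\dR^\Lambda(\{\emptyset\})>0 .
\]

\subsection{Proof of Theorem \ref{thm:finite}}
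By Lemma~\ref{lem:ac} we can write $\bar\dP_s=\rho_s\dR^\Lambda$ and $\bar\dV_s=v_sm$. Define
\[
\tilde\rho_s:=\rS_{st}\rho_s,\qquad\tilde v_s:=\rK_{st}v_s,\qquad u_s:=\rK_{st}(v_s-t\nabla\rho_s)=\tilde v_s-t\nabla\tilde\rho_s,\qquad\bar\dU_s:=u_sm .
\]
The numerals $(i)$--$(iv)$ below refer to Lemma~\ref{lem:coupling}. By $(i)$ and $(iv)$, $\rK_t$ is a contraction of $L^1(\vec m)$. Hence $\int_0^1\|u_s\|_{L^1}\dd s<\infty$.

\smallskip
\emph{Step 1: the continuity equation.} For bounded $F$ we have $\bar\dQ_s(F)=\int\rho_s\rS_{st}F\,\dd\dR^\Lambda$. The backward equation gives $\partial_s\rS_{st}F=t\mathfrak L\rS_{st}F$, which is bounded by a constant times $1+\xi(\Lambda)$. The product rule and Fubini's theorem therefore show that $s\mapsto\bar\dQ_s(F)$ is absolutely continuous. By \eqref{eq:dict} and \eqref{eq:dot}, followed by $(iii)$ and $(iv)$,
\[
\frac{\dd}{\dd s}\bar\dQ_s(F)=\langle\nabla\rS_{st}F,v_s-t\nabla\rho_s\rangle=\langle\nabla F,u_s\rangle .
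\]
So $(\bar\dQ,\bar\dU)$ is a solution in $\Lambda$.

\smallskip
\emph{Step 2: contraction.} By $(ii)$ and Jensen's inequality,
\[
\alpha(\tilde\rho_s^0,\tilde\rho_s^1,\tilde v_s)\le\alpha(\rK_{st}\rho_s^0,\rK_{st}\rho_s^1,\rK_{st}v_s)\le\rK_{st}\big[\alpha(\rho_s^0,\rho_s^1,v_s)\big].
\]
Integrating and using $(iv)$ and $(i)$, we obtain
\begin{equation}\label{eq:contract}
\int\alpha(\tilde\rho_s^0,\tilde\rho_s^1,\tilde v_s)\,\dd\vec m\le e^{-2\zeta st}\mathcal L_\Lambda(\bar\dP_s,\bar\dV_s).
\end{equation}

\smallskip
\emph{Step 3: the entropy.} For $s>0$ put $\theta_s:=\theta(\tilde\rho_s^0,\tilde\rho_s^1)>0$. Since $\nabla\tilde\rho_s=\theta_s\nabla\log\tilde\rho_s$, we have $\tilde v_s=u_s+t\theta_s\nabla\log\tilde\rho_s$. Squaring gives
\begin{equation}\label{eq:square}
\frac{u_s^2}{\theta_s}+2t\,u_s\nabla\log\tilde\rho_s\le\frac{\tilde v_s^2}{\theta_s}.
\end{equation}
We do not yet know that the entropy is finite along the curve, so we truncate. Let $\Phi_k(1)=0$ and $\Phi_k'=(-k)\vee(\log\wedge k)$, so that $0\le\Phi_k(a)\uparrow a\log a-a+1$. Then $\nabla\Phi_k'(\tilde\rho_s)=\chi_{k,s}\nabla\log\tilde\rho_s$, where $0\le\chi_{k,s}\le1$ and $\chi_{k,s}\to1$ pointwise as $k\to\infty$. Multiply \eqref{eq:square} by $\chi_{k,s}$ and integrate. The chain rule and \eqref{eq:dot}, applied to $(\tilde\rho,u)$, give
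\[
\int_0^1\!\!\int\chi_{k,s}\frac{u_s^2}{\theta_s}\,\dd\vec m\,\dd s+2t\int\big(\Phi_k(\tilde\rho_1)-\Phi_k(\rho_0)\big)\dd\dR^\Lambda\le\int_0^1\!\!\int\frac{\tilde v_s^2}{\theta_s}\,\dd\vec m\,\dd s .
\]
Insert \eqref{eq:contract} and let $k\to\infty$, using Fatou's lemma for the first term and monotone convergence for the two entropies.\qed

\section{Transport Geometry for Stationary Measures}\label{sec:stat}

\subsection{The Large-Volume Limit}
For $\dP\in\Ps$ write $\rS_t^{n*}\dP:=\rS_t^{\Lambda_n*}(\dP_{|\Lambda_n})$. The following facts transfer Theorem~\ref{thm:finite} to stationary measures. They do not use (\textbf{D}), and they are proved in Section~\ref{sec:limit}.

\begin{thm}\label{thm:limit}
Let $\dP\in\Ps$ and $t\ge0$, and let $(\bar\dP,\bar\dV)$ be a stationary solution.
\begin{itemize}
\item[$(i)$] The function $\tau\mapsto\EE(\rS_\tau^*\dP|\dR)$ is lower semicontinuous, and
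\[
\EE(\dP|\dR)=\lim_{n\to\infty}n^{-d}\Ent(\dP_{|\Lambda_n}|\dR^{\Lambda_n}),\qquad
\EE(\rS_t^*\dP|\dR)\le\liminf_{n\to\infty}n^{-d}\Ent(\rS_t^{n*}\dP|\dR^{\Lambda_n}).
\]
\item[$(ii)$] $\As(\bar\dP,\bar\dV)=\int_0^1\ell_s\,\dd s$, where $\ell_s:=\sup_nn^{-d}\mathcal L_{\Lambda_n}(\bar\dP_{s|\Lambda_n},\bar\dV_{s|\Lambda_n})$.
\item[$(iii)$] Let $\bar\dQ_s^n:=\rS_{st}^{n*}\bar\dP_s$. If $(\bar\dQ^n,\bar\dU^n)$ is a solution in $\Lambda_n$ for all large $n$, then
\[
\Ws^2(\bar\dP_0,\rS_t^*\bar\dP_1)\le\liminf_{n\to\infty}n^{-d}\mathcal A_{\Lambda_n}(\bar\dQ^n,\bar\dU^n).
\]
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
For $h>0$ let $c_h:=\int_0^1e^{-2\zeta sh}\dd s=1-\zeta h+O(h^2)$. We claim that
\begin{equation}\label{eq:step}
\Ws^2(\rS_h^*\dP,\dP')+2h\,\EE(\rS_h^*\dP|\dR)\le c_h\Ws^2(\dP,\dP')+2h\,\EE(\dP'|\dR)
\end{equation}
for all $\dP,\dP'\in\Ps$. We may assume that the right-hand side is finite.

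Take a stationary solution $(\bar\dP,\bar\dV)$ from $\dP'$ to $\dP$ with $\int_0^1\ell_s\dd s\le\Ws^2(\dP,\dP')+\varepsilon$. Put $Z:=\int_0^1\sqrt{\ell_s+\varepsilon}\,\dd s$, and let $\phi$ be the inverse of $s\mapsto Z^{-1}\int_0^s\sqrt{\ell_\tau+\varepsilon}\,\dd\tau$, which is Lipschitz. Passing to $(\bar\dP_{\phi(s)},\phi'(s)\bar\dV_{\phi(s)})$, we may assume that $\ell_s\le Z^2\le\Ws^2(\dP,\dP')+2\varepsilon$ for almost all $s$. For large $n$, Theorem~\ref{thm:finite} with $t=h$ applies to the restriction of this solution to $\Lambda_n$. It yields
\[
n^{-d}\mathcal A_{\Lambda_n}(\bar\dQ^n,\bar\dU^n)+2h\,n^{-d}\Ent(\rS_h^{n*}\dP|\dR^{\Lambda_n})\le c_hZ^2+2h\,n^{-d}\Ent(\dP'_{|\Lambda_n}|\dR^{\Lambda_n}).
\]
Let $n\to\infty$ using Theorem~\ref{thm:limit}, and then let $\varepsilon\to0$. This proves \eqref{eq:step}.

Now write $w(t):=\Ws^2(\rS_t^*\dP_0,\dP_1)$ and $g(t):=\EE(\dP_1|\dR)-\EE(\rS_t^*\dP_0|\dR)$. By \eqref{eq:step}, both are finite for $t>0$, and
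\begin{equation}\label{eq:rec}
w(t+h)\le c_hw(t)+2h\,g(t+h),\qquad t\ge0,\ h>0 .
\end{equation}
The function $g$ is upper semicontinuous by Theorem~\ref{thm:limit}~$(i)$, so letting $h\downarrow0$ gives \eqref{eq:evi}.

Taking $\dP=\dP'=\rS_t^*\dP_0$ in \eqref{eq:step} shows that $g$ is non-decreasing. Iterating \eqref{eq:rec} with $h=t/N$ therefore gives
\[
w(t)\le c_h^Nw(0)+2g(t)\,h\sum_{k=0}^{N-1}c_h^k\ \xrightarrow[N\to\infty]{}\ e^{-\zeta t}w(0)+2g(t)\int_0^te^{-\zeta s}\dd s .
\]
Multiplying by $e^{\zeta t}/2$ yields \eqref{eq:evi-int}.\qed

\begin{rem}
Without the limit $n\to\infty$, the same argument deduces the finite-volume EVI of \cite[Theorem 3.1]{EHS26} from Theorem~\ref{thm:finite}.
\end{rem}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

\subsection{Dual Semigroup}
For $\dP\in\Ps$ and $t\ge0$, put $\dQ:=\rS_t^*\dP$ and $\dQ^n:=\rS_t^{n*}\dP$.

\begin{lem}\label{lem:local}
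Let $\Delta$ be bounded, and let $F(\xi)=F(\xi_{|\Delta})$ satisfy $|F|\le C(1+\xi(\Delta))$. Then $\dQ^n(F\circ\Theta_z)$ is bounded in $(n,z)$ and tends to $\dQ(F)$ as $\dist(z,\Lambda_n^c)\to\infty$, uniformly in $n$. In particular,
\begin{equation}\label{eq:avg}
n^{-d}\int_{\Lambda_n}\dQ^n(F\circ\Theta_z)\,\dd z\longrightarrow\dQ(F).
\end{equation}
If $F(\emptyset)=0$, the same holds with the integral taken over $\R^d$.
\end{lem}

\begin{proof}
Build $Y$ and $Y^{\Lambda_n}$ from the same initial points and proposals, as in Section~\ref{sec:graphical}. Suppose that they differ on $\Delta+z$ at time $t$, where $\dist(\Delta+z,\Lambda_n^c)>jr$. Then some proposal in $\Delta+z$ was accepted by only one of them. By (\textbf{FR}), the same is true of an earlier proposal within distance $r$, and so on. We find $j$ proposals at decreasing times in $[0,t]$, the first in $\Delta+z$ and each within distance $r$ of the previous one. The expected number of such chains is at most $|\Delta|(2r)^{d(j-1)}(At)^j/j!$, which tends to zero as $j\to\infty$.

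Both $Y_t(\Delta+z)$ and $Y_t^{\Lambda_n}(\Delta+z)$ are bounded by the number of initial points and proposals in $\Delta+z$ up to time $t$. This number is integrable and its law does not depend on $z$. The first two claims follow by uniform integrability, and they imply \eqref{eq:avg}. If $F(\emptyset)=0$, the points $z\notin\Lambda_n$ with a non-zero integrand have volume $O(n^{d-1})$.
\end{proof}

\subsection{Specific Relative Entropy}
Write $\partial\Delta:=\{x\notin\Delta:\dist(x,\Delta)\le r\}$.

\begin{lem}\label{lem:compare}
Let $\Delta$ be bounded, and let $\mu=\dR$ or $\mu=\dR^\Lambda$ with $\Lambda\supset\Delta$. Then
\[
e^{-A|\partial\Delta|}\dR^\Delta\le\mu_{|\Delta}\le e^{A|\partial\Delta|}\dR^\Delta .
\]
\end{lem}

\begin{proof}
Let $O:=\{\xi(\partial\Delta)=0\}$. The DLR equation in $\partial\Delta$ (or in $\partial\Delta\cap\Lambda$) gives $\mu(O\,|\,\xi_{|\Delta})\ge e^{-A|\partial\Delta|}$. The DLR equation in $\Delta$ and (\textbf{FR}) show that $\xi_{|\Delta}$ has law $\dR^\Delta$ given $O$. Hence $\dd\dR^\Delta/\dd\mu_{|\Delta}=\mu(O\,|\,\xi_{|\Delta})/\mu(O)$ is a ratio of two numbers in $[e^{-A|\partial\Delta|},1]$.
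\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit} $(i)$]
Let $H_n(\dP):=n^{-d}\Ent(\dP_{|\Lambda_n}|\dR^{\Lambda_n})$. Lemma~\ref{lem:compare} gives $\EE(\dP|\dR)=\liminf_nH_n(\dP)$. We use the variational formula $\Ent(\nu|\mu)=\sup_F\{\nu(F)-\log\mu(e^F)\}$, where $F$ runs over bounded functions.

Fix $k$ and put $\varepsilon_k:=1-k^d/(k+2r)^d$. Pack $\lfloor n/(k+2r)\rfloor^d$ disjoint cubes $\Lambda_{k+2r}+z_i$ into $\Lambda_n$, and let $\Delta:=\bigcup_i(\Lambda_k+z_i)$. Then $|\partial\Delta|\le\varepsilon_kn^d$. By (\textbf{FR}) and (\textbf{SI}), $\dR^\Delta$ is a product of translates of $\dR^{\Lambda_k}$. For a bounded function $F$ of $\xi_{|\Lambda_k}$ with $\dR^{\Lambda_k}(e^F)=1$, the test function $\sum_iF\circ\Theta_{z_i}$ and Lemma~\ref{lem:compare} thus give
\[
\Ent(\dQ^n|\dR^{\Lambda_n})\ge\sum_i\dQ^n(F\circ\Theta_{z_i})-A\varepsilon_kn^d .
\]
Divide by $n^d$, apply Lemma~\ref{lem:local}, and take the supremum over $F$:
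\begin{equation}\label{eq:entlow}
\liminf_{n\to\infty}n^{-d}\Ent(\dQ^n|\dR^{\Lambda_n})\ge(1-\varepsilon_k)H_k(\dQ)-A\varepsilon_k=:\EE_k(\dQ).
\end{equation}
For $t=0$ this gives $\liminf_nH_n(\dP)\ge\sup_k\EE_k(\dP)\ge\limsup_kH_k(\dP)$. Hence $\EE(\cdot|\dR)=\lim_nH_n=\sup_k\EE_k$ on $\Ps$. Taking the supremum over $k$ in \eqref{eq:entlow} now proves the asserted inequality. Finally, the variational formula exhibits $\sup_k\EE_k(\rS_\tau^*\dP)$ as a supremum of continuous functions of $\tau$.
\end{proof}

\subsection{Specific Transport Distance}
For a finite signed measure $M$ on $\Gamma\times\Lambda_n$, define a measure on $\Gamma$ by
\[
\widehat M(G):=n^{-d}\int G(\Theta_x\xi)\,M(\dd\xi,\dd x).
\]
By Lemma~\ref{lem:alpha}, for any law $\dP^n$ and flux $\dV^n$ in $\Lambda_n$,
\begin{equation}\label{eq:hat}
\alpha\big(\widehat B^{\Lambda_n}_{\dP^n},\widehat C_{\dP^n},\widehat\dV^n\big)\le n^{-d}\mathcal L_{\Lambda_n}(\dP^n,\dV^n).
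\end{equation}
A measure $M$ on $\Gamma\times\R^d$, finite over bounded sets of $x$, is shift-invariant exactly when its image under the bijection $(\xi,x)\mapsto(\Theta_x\xi,x)$ is $M^\circ\otimes\dd x$ for a finite measure $M^\circ$ on $\Gamma$, its \emph{Palm measure}. The same holds for signed measures. For bounded local $G$ we claim that
\begin{equation}\label{eq:palm}
\widehat B^{\Lambda_n}_{\dQ^n}(G)\to B_\dQ^\circ(G),\qquad\widehat C_{\dQ^n}(G)\to C_\dQ^\circ(G).
\end{equation}
The first limit is \eqref{eq:avg} for $F=\kappa(\cdot,0)G$. For the second, apply the last claim of Lemma~\ref{lem:local} to $F(\xi):=\int_{\Lambda_1}G(\Theta_x\xi-\delta_0)\xi(\dd x)$. It satisfies $\int_{\R^d}F(\Theta_z\xi)\dd z=\int G(\Theta_x\xi-\delta_0)\xi(\dd x)$ for finite $\xi$, and $\dQ(F)=C_\dQ^\circ(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:limit} $(ii)$]
By Fatou's lemma it suffices to show, for $\dP\in\Ps$ and shift-invariant $\dV$, that
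\begin{equation}\label{eq:palmaction}
\sup_nn^{-d}\mathcal L_{\Lambda_n}(\dP_{|\Lambda_n},\dV_{|\Lambda_n})\le\alpha(B_\dP^\circ,C_\dP^\circ,\dV^\circ)\le\liminf_{n\to\infty}n^{-d}\mathcal L_{\Lambda_n}(\dP_{|\Lambda_n},\dV_{|\Lambda_n}).
\end{equation}
The value of $\alpha$ at $\ind_{\Lambda_n}(x)(B_\dP,C_\dP,\dV)$ is $n^d\alpha(B_\dP^\circ,C_\dP^\circ,\dV^\circ)$. The map $(\xi,x)\mapsto(\xi_{|\Lambda_n},x)$ sends this triple to $(\beta,C_{\dP_{|\Lambda_n}},\dV_{|\Lambda_n})$, where $\beta\le B^{\Lambda_n}_{\dP_{|\Lambda_n}}$ by (\textbf{RP}). Lemma~\ref{lem:alpha} and the monotonicity of $\alpha$ give the first inequality.

For bounded local $G$ we have $G(\Theta_x(\xi_{|\Lambda_n}))=G(\Theta_x\xi)$ unless $x$ is within a fixed distance of $\Lambda_n^c$. Hence $\widehat{\dV_{|\Lambda_n}}(G)\to\dV^\circ(G)$. The second inequality now follows from \eqref{eq:hat}, from \eqref{eq:palm} with $t=0$, and from Lemma~\ref{lem:alpha} applied to the algebra of local events.
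\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit} $(iii)$]
Pass to a subsequence along which $n^{-d}\mathcal A_{\Lambda_n}(\bar\dQ^n,\bar\dU^n)$ converges to its lower limit $a$, which we may assume finite. Let $\bar\dQ_s:=\rS_{st}^*\bar\dP_s$, and consider the following measures on $[0,1]\times\Gamma$:
\[
(\beta^n,\gamma^n,\omega^n):=\dd s\,\big(\widehat B^{\Lambda_n}_{\bar\dQ_s^n},\widehat C_{\bar\dQ_s^n},\widehat{\bar\dU_s^n}\big),\qquad(\beta,\gamma):=\dd s\,\big(B^\circ_{\bar\dQ_s},C^\circ_{\bar\dQ_s}\big).
\]
By \eqref{eq:hat}, $\limsup_n\alpha(\beta^n,\gamma^n,\omega^n)\le a$. Let $\mathcal G$ be the space of bounded functions $G$ with $G(s,\xi)=G(s,\xi_{|\Delta})$ for some bounded $\Delta$. The masses of $\widehat B^{\Lambda_n}_{\bar\dQ_s^n}$ and $\widehat C_{\bar\dQ_s^n}$ are at most $A$ and $\sup_s\bar\dP_s(\xi(\Lambda_1))+At$, respectively. So \eqref{eq:palm} and dominated convergence show that $\beta^n\to\beta$ and $\gamma^n\to\gamma$ on $\mathcal G$.

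The logarithmic mean is at most the sum of its arguments. Thus the Cauchy--Schwarz inequality gives
\[
\limsup_n\omega^n(G)^2\le\limsup_n\alpha(\beta^n,\gamma^n,\omega^n)\,(\beta^n+\gamma^n)(G^2)\le a\,(\beta+\gamma)(G^2),\qquad G\in\mathcal G .
\]
By Tychonoff's theorem, a subnet of $(\omega^n)$ converges pointwise on $\mathcal G$ to a linear functional, and this functional is bounded for the norm of $L^2(\beta+\gamma)$. By Riesz's theorem it is a measure $\omega=\psi\,(\beta+\gamma)$ with $\psi\in L^2(\beta+\gamma)$. Let $\bar\dU_s$ be the shift-invariant flux with Palm measure $\psi(s,\cdot)(B^\circ_{\bar\dQ_s}+C^\circ_{\bar\dQ_s})$. By \eqref{eq:palmaction} and Lemma~\ref{lem:alpha},
\[
\As(\bar\dQ,\bar\dU)\le\alpha(\beta,\gamma,\omega)\le a .
\]

It remains to check that $(\bar\dQ,\bar\dU)$ solves \eqref{eq:ce}. Let $F$ be bounded and local; after subtracting a constant, $F(\emptyset)=0$. The function $\tilde F:=\int_{\R^d}F\circ\Theta_z\,\dd z$ is bounded on each $\Gamma_{\Lambda_n}$, and
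\[
D_x\tilde F(\xi)=G(\Theta_x\xi),\qquad\text{where }G(\eta):=\int D_yF(\Theta_{-y}\eta)\,\dd y
\]
is bounded and local. Testing the continuity equation in $\Lambda_n$ with $\tilde F$ gives
\[
n^{-d}\bar\dQ_s^n(\tilde F)-n^{-d}\bar\dQ_0^n(\tilde F)=\omega^n(\ind_{[0,s]}G).
\]
By Lemma~\ref{lem:local}, the left-hand side tends to $\bar\dQ_s(F)-\bar\dQ_0(F)$. Along the subnet, the right-hand side tends to $\int_0^s\bar\dU_\tau^\circ(G)\dd\tau=\int_0^s\bar\dU_\tau(DF)\dd\tau$. Hence $(\bar\dQ,\bar\dU)$ is a stationary solution from $\bar\dP_0$ to $\rS_t^*\bar\dP_1$ of specific action at most $a$.
\end{proof}

\end{document}
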